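\documentstyle[twocolumn,aps]{revtex}
\begin{document}

\twocolumn[\hsize\textwidth\columnwidth\hsize\csname
@twocolumnfalse\endcsname

\title{Depth Profiles of Ultrafast Electric Fields in Semiconductor
Heterostructures Recovered by Shear-Gated Second Harmonic Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show theoretically that pump-probe second harmonic generation (SHG) can
determine the depth profile of the transient electric field in a (001)
zinc-blende multilayer, rather than one weighted sum of interfacial fields.
At normal incidence SHG is forbidden. A picosecond shear pulse switches it on
locally, and leaves the field and the carrier densities unchanged to first
order. We derive an exact inversion formula for any number of layers, and a
ratio of six polarization channels from which all optical propagation factors
cancel. In the dipole approximation, the error of the recovered field is
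bounded by a constant times the $2/5$ power of the data error. Without the
gate, the worst-case error cannot fall faster than an inverse logarithm,
however many angles and polarizations are used.
\end{abstract}

\vskip2pc]

Charge separation at buried interfaces controls the motion of photoexcited
carriers through a semiconductor heterostructure. The separated charges
produce an electric field ${\cal E}(z,t)$ that varies over nanometers in depth
and over picoseconds in time. If this function were known, Gauss's law and
charge conservation would give the space charge and the interlayer current
without any model of the kinetics.

Electric-field-induced second harmonic generation
(EFISHG)\cite{aktsipetrov,germer} has the required time resolution. Glinka
{\em et al.}\cite{glinka} used it to follow optically pumped GaAs/GaSb and
GaAs/GaSb/InAs structures. Their signal is one number per delay,
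$\chi_1^{(3)}{\cal E}_1(t)+\chi_2^{(3)}{\cal E}_2(t)$, and its parts were
assigned to the two interfaces from fitted time constants. Such a signal cannot
distinguish a larger field from a larger susceptibility, and those authors left
open the role of quadrupole terms at an abrupt interface. Later methods obtain
depth information from the optical phase. Combined sum- and
difference-frequency spectroscopy gives a mean depth or a decay length with
nanometer precision\cite{balos}. Angle-resolved SHG separates the surface, the
bulk and the buried interface of a film, if the film is thick enough and its
optical constants are accurately known\cite{lukes}. These methods fix a few
parameters of an assumed profile.

Sound provides a much shorter length scale. Pressure pulses are used to map
static space charge in insulators\cite{laurenceau}, and picosecond strain
pulses to profile linear optical properties\cite{gusev}. Strain pulses have
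also been detected by SHG\cite{huber}. Closest to the present work, Garnett
{\em et al.}\cite{garnett} used a longitudinal pulse in GaSb/GaAs as a
traveling source of SHG. A longitudinal pulse, however, moves the carriers
through the deformation potential and alters the propagation of the probe.
Both effects are of first order in the strain, as is the wanted signal.

In this paper we show that a {\em shear} pulse probed at normal incidence has
neither defect, and we solve the resulting inverse problem. The harmonic is
generated only where the shear is nonzero [Eq.~(\ref{forward})]. One
correlation integral converts it into a depth profile, with all acoustic echoes
included [Eq.~(\ref{inverse})]. A ratio of polarization channels then gives the
local field with no knowledge of the refractive indices or the interface
susceptibilities [Eq.~(\ref{closure})]. The error obeys a power law
[Eq.~(\ref{power})], which we prove to be impossible for ungated EFISHG
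[Eq.~(\ref{log})]. To our knowledge the scheme and its error bound are new.
The work is analytical, and no measurement or simulation is reported.

We consider finitely many laterally uniform (001) layers on a substrate. They
occupy $z>0$, with vacuum at $z<0$. The in-plane axes are $X\parallel[110]$ and
$Y\parallel[1\bar10]$, and the indices $a,b,c,d$ run over $X$ and $Y$. A
displacement $w_d(z,\tau)$ produces the shear $\gamma_d=\partial_zw_d$. We make
four assumptions.

(i) Without shear, the pumped sample is invariant under the mirrors $X\to-X$
and $Y\to-Y$. This is the symmetry of a (001) interface. A normally incident
pump preserves it once the memory of its polarization is lost or averaged out.

(ii) The permittivity $\epsilon_{ij}$, which is symmetric and passive, and the
quadratic susceptibility $\chi_{ijk}$ are smooth local functions of $\gamma_d$.
Outside thin interface regions they are those of a zinc-blende crystal,
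possibly with tetragonal strain. There they depend smoothly on ${\cal E}$ and
on variables $n$ that are invariant under the crystal symmetry, such as carrier
densities, temperatures and longitudinal strain. This is the dipole
approximation of Ref.~\cite{glinka}, with no expansion in ${\cal E}$. Inside
the interface regions the tensors are restricted only by (i).

(iii) Shear waves are linear and lossless, and the surface is free. The density
$\varrho$ and the shear modulus $\mu$ are known constants in each layer. We
write $V=(\mu/\varrho)^{1/2}$ and $Z=\varrho V$, with a subscript $s$ for the
substrate.

(iv) The probe is weak, and the medium is static during its passage. The
substrate absorbs slightly, so that integrals over depth converge.

A transducer behind the substrate launches a pulse polarized along [100], so
that $\gamma_X=\gamma_Y\equiv\gamma$. The stress $\sigma=\mu\gamma$ arrives as
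a known wave $f(\tau+z/V_s)$. We take $f\geq0$ and square integrable, with
duration $T$ and area $f_0$. A probe of frequency $\omega$ arrives along the
normal at acoustic time $\tau$ and at delay $t$ after the pump. The two delays
are set independently. The reflected harmonic is measured in amplitude and
phase. It is a quadratic form in the incident probe field $e_b$,
\begin{equation}
\label{data}
E_a^{\rm out}=\frac{i\omega}{c_0}\sum_{bc}A_{abc}(\tau,t)\,e_be_c ,
\end{equation}
where $c_0$ is the speed of light. Three probe polarizations and two analyzer
settings give the six amplitudes $A_{abc}=A_{acb}$.

The product of the two mirrors is a rotation by $\pi$ about $z$. It reverses
the acoustic wave, and leaves ${\cal E}(z,t)$, $n(z,t)$ and the current along
$z$ unchanged. These quantities are therefore even in the acoustic amplitude.
{\em The gate does not perturb them at first order}, whatever the carrier
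kinetics. The same rotation reverses $E_a^{\rm out}$ and preserves $e_be_c$.
Hence $A_{abc}$ is odd in the acoustic amplitude, and there is no harmonic
without the gate.

The linear term is
\begin{eqnarray}
\label{forward}
A_{abc}(\tau,t)&=&\int_0^\infty\gamma(z,\tau)F_{abc}(z,t)\,dz ,\nonumber\\
F_{abc}&=&v_a\,u_b\,u_c\,\Lambda_{abc},
\end{eqnarray}
and the next term is cubic in $\gamma$. Here $u_b(z)$ and $v_a(z)$ are the
fields in the pumped, unsheared sample for unit incident waves at $\omega$ and
$2\omega$. The local coefficient is
\begin{eqnarray}
\label{lambda}
\Lambda_{abc}&=&\frac{\partial\chi_{abc}}{\partial\gamma_d}
-\delta_{ad}\,r_d(2\omega)\,\chi_{zbc}\nonumber\\
&&-\,r_d(\omega)\bigl[\delta_{bd}\,\chi_{azc}+\delta_{cd}\,\chi_{abz}\bigr],
\end{eqnarray}
where $r_d=\epsilon_{zz}^{-1}\partial\epsilon_{dz}/\partial\gamma_d$, and $d$
is the index that occurs an odd number of times among $a,b,c$.

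To derive this, note that the mirrors allow only tensor components in which $X$
and $Y$ each occur an even number of times, counting the index of $\gamma_d$.
Thus the unsheared $\epsilon_{ij}$ is diagonal, the unsheared $\chi_{abc}$
vanishes, and $\gamma_d$ changes only $\epsilon_{dz}=\epsilon_{zd}$ at first
order. For fields that depend only on $z$, Amp\`ere's law gives $D_z=0$. At
$\omega$ this yields $E_z=-\sum_d\gamma_dr_d(\omega)E_d$, which affects the
in-plane components of ${\bf D}$ only at second order. Therefore $E_b=e_bu_b$
through first order. Inserting $E_z$ in the nonlinear polarization
$P_i=\sum_{jk}\chi_{ijk}E_jE_k$ (in units of $\epsilon_0$) gives the first and
last terms of Eq.~(\ref{lambda}). At $2\omega$, the condition $D_z=0$ gives
$E_z=-P_z/\epsilon_{zz}$ at zeroth order. This adds $-\gamma_ar_a(2\omega)P_z$
to the in-plane source, which is the remaining term. With $K=2\omega/c_0$, the
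harmonic obeys
\begin{equation}
E_a''+K^2\epsilon_{aa}E_a=-K^2\gamma\sum_{bc}\Lambda_{abc}u_bu_ce_be_c .
\end{equation}
We multiply by $v_a$ and integrate twice by parts. The left side becomes the
vacuum boundary term $2iKE_a^{\rm out}$, and Eq.~(\ref{forward}) follows.

The fields $u_b$ and $v_a$ have no zeros. Indeed, the flux
${\rm Im}(u_b^*u_b')$ is positive in the substrate, and its derivative
$-(\omega/c_0)^2|u_b|^2\,{\rm Im}\,\epsilon_{bb}$ is never positive. The flux
is therefore positive everywhere, and the same argument applies to $v_a$.

We next invert Eq.~(\ref{forward}), omitting the channel indices and the delay
$t$. Let $z$ lie farther than $VT$ from the boundaries of its layer. Then
\begin{eqnarray}
\label{inverse}
\tilde F(z)&\equiv&\frac{Z_s}{2f_0^2}\int\sigma(z,\tau)A(\tau)\,d\tau
\nonumber\\
&=&\int_{-T}^{T}h(s)\,F(z+Vs)\,ds ,
\end{eqnarray}
where $h(s)=f_0^{-2}\int f(\tau)f(\tau+s)\,d\tau$ is nonnegative and even, and
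has unit integral. The stress history $\sigma(z,\tau)$ is known from (iii).
Although both $\sigma$ and $A$ contain infinitely many echoes, $\tilde F(z)$
involves only the sources within a distance $VT$ of $z$.

The proof uses a correlation identity of the type introduced in seismology by
Claerbout\cite{claerbout}, which we derive in the form needed. The stress obeys
$\partial_\tau^2\sigma=-H\sigma$ with $\sigma(0,\tau)=0$. The operator
$H=-\mu\,\partial_z\varrho^{-1}\partial_z$ is nonnegative and self-adjoint for
the measure $dz/\mu$. For real $\Omega\neq0$, let $\phi$ solve
$H\phi=\Omega^2\phi$ and equal $e^{i\Omega z/V_s}$ in the substrate. The flux
$\varrho^{-1}{\rm Im}(\phi^*\phi')=\Omega/Z_s$ is constant, so $\phi(0)\neq0$.
Put
\begin{equation}
\psi=\phi^*+S\phi,\qquad S=-\phi^*(0)/\phi(0).
\end{equation}
Then $\psi(0)=0$, $|S|=1$ and $\psi=S\psi^*$. The stress is
$\sigma=\int\hat f\,\psi\,e^{-i\Omega\tau}d\Omega/2\pi$, where $\hat f$ is the
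Fourier transform of $f$.

The Wronskian is $\varrho^{-1}(\psi'\phi-\psi\phi')=-2i\Omega/Z_s$. The
outgoing kernel of $(H-\Omega^2)^{-1}$ is thus
$G=iZ_s\psi(z_<)\phi(z_>)/2\Omega$, where $z_<$ and $z_>$ are the smaller and
larger of $z$ and $z'$. Using $\psi=S\psi^*$ we obtain
$G-G^*=iZ_s\psi^*(z)\psi(z')/2\Omega$. There are no bound states, since no
nonzero solution with $\Omega^2\geq0$ decays in the substrate. By Stone's
formula, the kernel of $m(\sqrt H)$ for even $m$ is
\begin{equation}
\label{stone}
\frac{Z_s}{4\pi}\int_{-\infty}^{\infty}m(\Omega)\,\psi^*(z)\psi(z')\,d\Omega .
\end{equation}
Parseval's theorem now shows that $\int\sigma(z,\tau)\sigma(z',\tau)\,d\tau$ is
$2/Z_s$ times the kernel of
\begin{equation}
|\hat f(\sqrt H)|^2=f_0^2\int h(s)\cos(s\sqrt H)\,ds .
\end{equation}
The operator $\cos(s\sqrt H)$ propagates an initial stress with zero time
derivative. For $|s|\leq T$ no signal from a layer boundary reaches $z$, and
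d'Alembert's formula gives
$\cos(s\sqrt H)F=\frac12[F(z+Vs)+F(z-Vs)]$. Consequently
\begin{equation}
\label{corr}
\int\sigma(z,\tau)\sigma(z',\tau)\,d\tau
=\frac{2Zf_0^2}{Z_s}\,h\Bigl(\frac{z'-z}{V}\Bigr).
\end{equation}
Both sides are continuous, because $\psi$ is bounded uniformly in $\Omega$ for
a finite stack. The identity therefore holds pointwise, for every $z'$.
Multiplying by $F(z')/\mu(z')$ and integrating proves Eq.~(\ref{inverse}).

Two further facts follow. First, $A=0$ implies $|\hat f(\sqrt H)|^2F=0$. The
entire function $\hat f$ has only isolated zeros, so Eq.~(\ref{stone}) gives
$F=0$. Exact data for a single pulse thus determine $F$ uniquely. Second,
Eq.~(\ref{corr}) at $z'=z$ gives $\|\sigma(z,\cdot)\|^2=2(Z/Z_s)\|f\|^2$, where
$\|\cdot\|$ is the $L^2$ norm in $\tau$. By the Cauchy-Schwarz inequality, a
data error of norm at most $\delta$ changes $\tilde F(z)$ by
\begin{equation}
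\label{noise}
|\delta\tilde F(z)|\leq\Bigl(\frac{ZZ_s}{2}\Bigr)^{1/2}
\frac{\|f\|}{f_0^2}\,\delta .
\end{equation}
This noise gain is independent of the depth and of all the other layers.

It remains to extract ${\cal E}$ from $F$. The factors $u_b$ and $v_a$ are
unknown, since the pump changes the refractive indices and the field itself
induces birefringence. They can be removed exactly, in the manner of the
closure amplitudes of radio astronomy\cite{twiss}. Denote the channels $XXX$,
$XYY$ and $YXY$ by $i=1,2,3$. A bar denotes the channel with $X$ and $Y$
interchanged. Outside the interface regions, the rotation by $\pi$ about [100]
is a symmetry of the local response. It interchanges $X$ and $Y$, reverses
${\cal E}$ and $\gamma$, and preserves $n$. Hence
\begin{equation}
\bar\Lambda_i({\cal E})=-\Lambda_i(-{\cal E}).
\end{equation}
Put $q_i=\Lambda_i({\cal E})/\Lambda_i(-{\cal E})$, $\alpha=u_X/u_Y$ and
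$\beta=v_X/v_Y$. By Eq.~(\ref{forward}), the ratios $R_i=F_i/\bar F_i$ are
\[
R_1=-\alpha^2\beta q_1,\quad R_2=-\alpha^{-2}\beta q_2,\quad
R_3=-\beta^{-1}q_3 .
\]
Therefore
\begin{equation}
\label{closure}
I\equiv R_1R_2R_3^2=q_1q_2q_3^2\equiv e^{g({\cal E})},
\end{equation}
where $g$ is an odd function that depends only on the local material.
Absorption, optical multiple reflections, induced birefringence, probe power
and detector gains have all dropped out. Moreover, $g(0)=0$ for every $n$, so a
carrier population cannot imitate a field.

We require $\Lambda_i(0)\neq0$ and $g'(0)\neq0$, which are the counterparts of
$\chi^{(3)}\neq0$ in ordinary EFISHG. For a suitable phase $\theta$, the
function $p={\rm Re}(e^{-i\theta}g)$ then satisfies $p'\geq1/{\cal E}_0$ on a
working interval of fields around zero, with a constant ${\cal E}_0$. We take
$g$ as calibrated once for each material, for instance on a biased test layer.
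For weak fields the calibration is the single number $g'(0)$. Any uncorrected
dependence of this number on $n$ rescales the field but adds no offset.

Let $\hat I$ be the ratio (\ref{closure}) formed from the six noisy values of
$\tilde F(z)$. We define $\hat{\cal E}$ as the field in the working interval
for which $p$ is closest to ${\rm Re}(e^{-i\theta}\ln\hat I)$. Its error is
controlled by
\begin{eqnarray}
\eta&=&\max_{i,\ |s|\leq T}\Bigl|\frac{R_i(z+Vs)}{R_i(z)}-1\Bigr|,\nonumber\\
C&=&\max_i\frac{\int h(s)\,|\bar F_i(z+Vs)|\,ds}
{\bigl|\int h(s)\,\bar F_i(z+Vs)\,ds\bigr|},
\end{eqnarray}
and by $\nu$, the largest relative noise $|\delta\tilde F/\tilde F|$ in the six
channels. Suppose that ${\cal E}(z,t)$ lies in the working interval, that
$C\eta$ and $\nu$ are at most $1/2$, and that $|g|+8C\eta+16\nu<\pi$. Then
\begin{equation}
\label{bound}
|\hat{\cal E}(z,t)-{\cal E}(z,t)|\leq{\cal E}_0\,(8C\eta+16\nu).
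\end{equation}

To see this, write $F_i=R_i\bar F_i$ in Eq.~(\ref{inverse}). The ratio of the
two noiseless smoothed profiles is an average of $R_i$ with the complex weight
$h\bar F_i$. It therefore differs from $R_i(z)$ by a relative amount of at most
$C\eta$. Counting the square, $I$ contains four such ratios and eight noisy
factors. Since $|\ln(1+x)|\leq2|x|$ for $|x|\leq1/2$, we have
$|\ln\hat I-g|\leq8C\eta+16\nu$, the last hypothesis fixing the branch.
Projection onto the range of $p$ cannot increase the error, and
$p'\geq1/{\cal E}_0$ gives Eq.~(\ref{bound}).

Now let ${\cal E}$ and $n$ have bounded slopes near $z$. The six functions $F$
are then Lipschitz and nonzero there, so $\eta=O(T)$ and $C\to1$ as $T\to0$.
For a rectangular pulse of fixed height $\sigma_0$ we have
$\|f\|/f_0^2=\sigma_0^{-1}T^{-3/2}$. Equations (\ref{noise}) and (\ref{bound})
bound the error by $C_1T+C_2\delta\,T^{-3/2}$. The choice
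$T\propto\delta^{2/5}$ gives, for small $\delta$,
\begin{equation}
\label{power}
|\hat{\cal E}(z,t)-{\cal E}(z,t)|\leq{\rm const}\times\delta^{2/5}.
\end{equation}
The constant depends on $\sigma_0$, the material coefficients, the slope bounds
and the optical fields near $z$. No shape has been assumed for the profile, and
each delay $t$ is treated separately.

Ungated EFISHG cannot reach any such power law, even when all optical constants
are known. Take an interval $0<z<\ell$ inside one optically uniform layer,
measuring $z$ from its edge. To first order in the field, the order at which
the optical methods are formulated, the interval contributes
$\int{\cal E}(z)W(z)\,dz$ to the signal. The weight $W$ is a sum of products of
three plane waves, $W=\sum_mc_me^{i\kappa_mz}$. We allow any set of angles,
polarizations, and sum or difference frequencies for which
$|\kappa_m|\leq\kappa$ and $\sum_m|c_m|\leq B$, with fixed $\kappa$ and $B$.

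For even $N$, let $\Delta=\ell/(N+2)$. Let ${\cal E}_N$ be piecewise linear,
vanish outside the interval, and take the values
\begin{equation}
{\cal E}_N\bigl((j+1)\Delta\bigr)=(-1)^j\,{\cal E}_p
{N\choose j}\Big/{N\choose N/2}
\end{equation}
for $j=0,\ldots,N$. With ${\cal E}_p=M\Delta/2$ its slope is at most $M$, and
its magnitude at the midpoint is ${\cal E}_p$. By the binomial theorem,
$\int{\cal E}_Ne^{i\kappa_mz}dz$ equals the same integral for a single triangle
of height ${\cal E}_p$ on $(0,2\Delta)$, multiplied by
\begin{equation}
\label{factor}
(1-e^{i\kappa_m\Delta})^N\Big/{N\choose N/2}.
\end{equation}
The triangle contributes at most ${\cal E}_p\Delta e^{2\kappa\Delta}$. Also
$|1-e^{i\kappa_m\Delta}|\leq\kappa\Delta e^{\kappa\Delta}$, and the central
binomial coefficient is at least $2^N/(N+1)$. Every signal is therefore bounded
by $B{\cal E}_p\ell e^{\kappa\ell}(\kappa\Delta/2)^N$. Once
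$N+2\geq e\kappa\ell/2$, the last factor is at most $e^{-N}$, and the bound
falls below $\delta$ for some $N=O(\ln\delta^{-1})$. The fields ${\cal E}_N$
and $-{\cal E}_N$ are then both consistent with zero data. For one of them, any
reconstruction errs at the midpoint by
\begin{equation}
\label{log}
|\hat{\cal E}-{\cal E}|\geq\frac{M\ell}{2(N+2)}
\geq\frac{\rm const}{\ln(1/\delta)} .
\end{equation}

The difference is large at practical scales. For a transparent layer of index 4
and a probe wavelength above 2~$\mu$m, $\kappa$ is at most about
$0.05$~nm$^{-1}$. With $\ell=50$~nm and $\Delta=5$~nm, the factor
(\ref{factor}) is at most about $2\times10^{-7}$. The gate instead costs a
factor of order $\gamma$ in amplitude. In GaSb, where $V\simeq2.8$~nm/ps, a
rectangular 1-ps gate retains three quarters of a modulation with this 10-nm
period.

A solvable example shows that the conditions on $\Lambda_i$ and $g$ can be met.
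In the bond model\cite{levine}, each bond responds only along its direction
${\bf m}$. The directions are $(\pm\sqrt{2/3},0,1/\sqrt3)$ and
$(0,\pm\sqrt{2/3},-1/\sqrt3)$. The tensor $\chi_{ijk}$ is a sum of terms
$m_im_jm_k$, with weights linear in $m_z{\cal E}$. The first pair of bonds
gives $\chi_{zXX}=\chi_{XXz}=\chi_+$ and the second gives
$\chi_{zYY}=\chi_{YYz}=\chi_-$, where $\chi_\pm=\pm\chi_{14}+\chi_E{\cal E}$.
Let the sublattices relax so that the bond lengths stay fixed. A shear
$\gamma_X$ then leaves the first pair unchanged and tilts the second by
$\delta m_X=2\gamma_Xm_z$. Thus $\partial\chi_{XXX}/\partial\gamma_X=0$ and
$\partial\chi_{XYY}/\partial\gamma_X=\partial\chi_{YXY}/\partial\gamma_X
=2\chi_-$. The same tilt gives $r=1-1/\epsilon$, if the Pockels correction to
$r$ is omitted. Equation (\ref{lambda}) becomes
\begin{eqnarray}
\Lambda_1&=&-[2r(\omega)+r(2\omega)]\,\chi_+,\nonumber\\
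\Lambda_2&=&[2-r(2\omega)]\,\chi_-,\qquad
\Lambda_3=[2-r(\omega)]\,\chi_- ,
\end{eqnarray}
and the closure ratio is
\begin{equation}
I=\Bigl(\frac{\chi_{14}-\chi_E{\cal E}}{\chi_{14}+\chi_E{\cal E}}\Bigr)^2 .
\end{equation}
In this model $g'(0)=-4\chi_E/\chi_{14}$, so the calibration involves only the
usual bulk and EFISHG susceptibilities. The general results above do not rely
on the model.

These results bear on three points in Ref.~\cite{glinka}. The first is
interlayer transport. In an open-circuit sample $J_z+\partial_tD_z=0$ for the
slow fields. The net charge per unit area that has crossed the plane $z$ since
the pump arrived is therefore
\begin{equation}
Q(z,t)=-\epsilon_0\epsilon_{\rm st}\,[{\cal E}(z,t)-{\cal E}(z,0^-)],
\end{equation}
where $\epsilon_{\rm st}$ is the static permittivity of the lattice. Transport
is thus obtained with its sign and with the error bound (\ref{bound}), without
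fitting exponentials. The second point is the abrupt interface. Sources
confined to an interface and proportional to the local shear, whether of
quadrupole or hybridization origin, change $F$ only there. By
Eq.~(\ref{inverse}) they contribute nothing at distances beyond $VT$. The third
point is the strong signal found for InSb-like bonding at the GaSb/InAs
interface. Comparing ${\cal E}$ next to the interface for the two types of
bonding would show whether it comes from a larger field or from a larger
susceptibility.

Finally, we state the limitations. The gate does not overcome absorption, which
enters Eq.~(\ref{bound}) through $\nu$. The extinction coefficient of GaSb is
about 2 at 3.1~eV\cite{aspnes}. Under linear propagation, the harmonic of an
800-nm probe then loses a factor of order $10^{6}$ in amplitude across 400~nm
of GaSb (Ref.~\cite{soliton} proposes an induced transparency in such samples).
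The GaAs/GaSb interface calls for a longer wavelength such as 3.2~$\mu$m, whose
harmonic lies below the low-temperature gap of GaSb.

Assumption (ii) omits bulk gradient terms and any nonlocal response of carriers
driven by the shear. Gradient terms should give $\ln I$ an offset of order
$\kappa$ times an atomic length, largely removed by a scan without the pump. We
have not calculated these corrections. Their relative effect on $\tilde F$ adds
to $\nu$, as do acoustic loss and errors in the acoustic parameters.

The experiment would be demanding. Picosecond shear pulses can be generated
with off-axis crystals\cite{matsuda}, and their bandwidth limits how small $T$
can be made in Eq.~(\ref{power}). A pulse that is not unipolar can be reduced
to $f$ by filtering the data, at the cost of added noise where its spectrum is
weak. For an estimate we assume $\gamma=10^{-3}$, $VT=3$~nm,
$\chi_E{\cal E}=10$~pm/V and $|u|=|v|=0.4$, and a 100-mW probe at 3.2~$\mu$m
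with peak intensity 10~GW/cm$^2$. The field-dependent part of
Eq.~(\ref{forward}) then corresponds to about 0.2 photons per second. A
precision of 10\% would take minutes per point with shot-noise-limited
heterodyne detection. These are assumed values, not demonstrated ones.

In summary, a shear pulse turns pump-probe SHG into a local probe of the
electric field in a (001) multilayer. Within the dipole approximation it gives
${\cal E}(z,t)$ and the transferred charge with a depth resolution set by the
acoustic pulse and a time resolution set by the optical probe. The
reconstruction needs the acoustic structure and one calibration per material,
but no optical model of the stack, no interface susceptibility and no kinetic
model. Its error obeys a power law, whereas that of ungated EFISHG is at best
logarithmic.

\end{document}
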